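# Noncoherent MIMO Channels with Arbitrary Link Strengths: Constant Gap and gDoF via the Assignment Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A block-fading Rayleigh channel with $M$ transmit antennas, $N$ receive antennas and coherence time $T$ is studied. Each link has its own average strength, and neither end knows the fading realization. Among connected channels with unequal strengths, the generalized degrees of freedom (gDoF) were known only for a single antenna at one end and for the symmetric $2\times2$ case.

For all $M$, $N$ and all strengths, the capacity is found here to within a constant gap, and the gDoF exactly, once $T$ reaches an explicit threshold. The answer is given by $M+2$ assignment problems. The threshold depends on the strengths, and equals $2\min\{M,N\}$ when every strength exponent is $0$ or $1$. For any $T\ge2\min\{M,N\}$, the gDoF are determined up to $O(1/T^2)$.

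Short blocks are treated next. The gDoF of the symmetric $M\times M$ channel are found for every $T$. For general strengths, computing the gDoF is shown to be NP-hard already at $T=2$.

## I. Introduction

When the antennas of a multiple-input multiple-output (MIMO) system are far apart, their links differ by orders of magnitude. This happens with cooperating base stations and across the cuts of a relay network. If the receiver knows the fading, the high-SNR capacity is governed by a maximum weight matching between transmit and receive antennas [1, Theorem 2]. This paper asks how much of that value is lost when the fading is unknown.

### A. Related Work

Marzetta and Hochwald [2] studied the noncoherent block-fading channel with identically distributed links. Zheng and Tse [3] showed that it has $k(1-k/T)$ degrees of freedom, with $k=\min\{M,N,\lfloor T/2\rfloor\}$. Their capacity expansion was extended in [4]. For $T=1$, capacity grows only double-logarithmically [5], [6]. Temporally correlated blocks [7], [8] and sparse multipath models [9] have also been analyzed, with one SNR exponent common to all links.

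Sebastian and Diggavi [10] posed the problem with a separate exponent on each link. They solved it for $T=1$, for $\min\{M,N\}=1$, for parallel links, and for the $2\times2$ channel with one direct and one cross exponent. For the symmetric $M\times M$ channel they gave an inner bound. They left the general case open, and noted that their converse does not readily extend to $3\times3$ channels.

Our starting point is an idea of Cardone, Tuninetti, Knopp and Salim [1], developed for half-duplex relay networks. If a log-determinant is expanded by the Cauchy–Binet and Leibniz formulas, its dominant term solves a maximum weighted bipartite matching (MWBM) problem. We apply this expansion to each input block separately. The dominant term tells the converse which antennas and time slots effectively serve to learn the channel.

Bounding entropies through auxiliary densities follows [5] and [4]. Revealing the position of a dominant input entry is a device used in [11].

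### B. Contributions

Let $K=\min\{M,N\}$.

1. We give inner and outer bounds on capacity in terms of MWBM values, for all strengths and all $T\ge2K$ (Theorem 1).
2. We show that they meet, up to a constant, above an explicit threshold on $T$. Below it, the resulting gDoF bounds differ by at most a fraction $2K^2/T^2$ of the coherent gDoF (Theorem 2).
3. We find, for every $T$, the gDoF of the square channel with a common cross exponent and arbitrary stronger direct links (Theorem 3). This closes the symmetric $M\times M$ case of [10].
4. We show that for $T=2$ and binary exponents the gDoF equal half the size of a maximum *induced* matching (Theorem 4). Hence no efficiently computable formula covers all strengths and all $T$, unless P = NP.
5. We find the gDoF of every channel with two transmit antennas and $T\ge3$ (Proposition 1).

Outside these cases, the exact gDoF below the threshold are not determined here.

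### C. Paper Organization

Section II gives the model and two basic tools. Section III treats long blocks and Section IV short ones. Section V examines two small arrays below the threshold. Section VI concludes. The longer proofs are in the appendices.

### Notation

Logarithms are natural, $[1:n]=\{1,\dots,n\}$, and $\|\cdot\|$ is the Frobenius norm. For a matrix $A$, $A_J$ keeps the columns in $J$, $A^S$ keeps the rows in $S$, and $A^S_J$ keeps both. An empty determinant equals $1$. We put $\ell(A)=\log(2+\|A\|^2)$. The letter $c$ denotes a positive constant that depends only on $(M,N,T)$ and may change from line to line.

## II. System Model

### A. The noncoherent channel

In each block,
$$Y=GX+Z,\qquad X\in\mathbb C^{M\times T},\qquad \mathbb E\|X\|^2\le MT. \tag{1}$$
The entries of $Z$ are i.i.d. $\mathcal{CN}(0,1)$. The entries of $G\in\mathbb C^{N\times M}$ are independent, with $G_{rm}\sim\mathcal{CN}(0,e^{\beta_{rm}})$ and $\beta_{rm}\ge0$. A link with $\beta_{rm}=0$ is at the noise level.

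The matrices $G$, $X$, $Z$ are independent, and $(G,Z)$ is drawn afresh in each block. Both ends know $B=[\beta_{rm}]$, which we assume nonzero, and neither knows $G$. The capacity per block is $C(B)=\sup I(X;Y)$.

**Definition 1.** A quantity gives the capacity *to within a constant gap* if it differs from $C(B)$ by at most a constant that does not depend on $B$.

**Definition 2.** With $s=\log\mathsf{SNR}$, the gDoF are
$$\mathsf d(B)=\lim_{s\to\infty}\frac{C(sB)}{Ts}.$$
Bounds on $\mathsf d$ refer to both the lower and the upper limit.

### B. The MWBM problem

A matching $\pi$ of a real matrix $B$ is a possibly empty set of positions, no two in the same row or column. Let $\beta(\pi)$ be the sum of its entries and $S(\pi)$ its set of columns. The MWBM value is
$$w(B)=\max_\pi\beta(\pi).$$
It is computable in polynomial time [12]. The set function $S\mapsto w(B_S)$ is nondecreasing and submodular [13]: adding columns to a larger set yields no larger an increase.

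The following lemma is a version of [1, Theorem 2] that is uniform in the input.

**Lemma 1.** *Let $G$ be as above, with $B$ any real matrix. For $x\in\mathbb C^{M\times n}$, $n\le\max\{M,T\}$, put*
$$\psi_B(x)=\max_{\pi,\ |J|=|\pi|}\Big\{\beta(\pi)+\log\big|\det x^{S(\pi)}_J\big|^2\Big\}.$$
*Then, for any random matrix $W$, possibly dependent on $G$,*
$$\Big|\,\mathbb E\log\det\big(I+(Gx+W)(Gx+W)^H\big)-\psi_B(x)\Big|\le c\,\mathbb E\ell(W).$$
*In particular $\psi_B(I)=w(B)$. If $M=N$, then also $\mathbb E\log|\det G|^2\ge\operatorname{tr}B-c$.*

*Proof.* See Appendix A. ∎

**Lemma 2.** *Let $u\in\mathbb C^n$ be random. Let the vector $\mu$ and the matrix $\Sigma\succ0$ be functions of a random variable $V$. Then, with $c_n$ depending only on $n$,*
$$h(u|V)\le\mathbb E\log\det\Sigma+(n+1)\,\mathbb E\log\big(1+(u-\mu)^H\Sigma^{-1}(u-\mu)\big)+c_n .$$

*Proof.* Entropy is at most cross-entropy. Apply this to $u-\mu$ and the density
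$$f_\Sigma(y)=\frac{n!}{\pi^n\det\Sigma}\,\big(1+y^H\Sigma^{-1}y\big)^{-(n+1)}. \tag{2}$$
∎

## III. Capacity to Within a Constant Gap

Let $g_m$ be column $m$ of $G$, and let $D_m=\operatorname{diag}(e^{\beta_{1m}},\dots,e^{\beta_{Nm}})$ be its covariance. Define $B^{(m)}$ by
$$[B^{(m)}]_{rj}=\beta_{rj}-\beta_{rm}.$$
This is the exponent matrix of $D_m^{-1/2}G$. It describes the channel seen when the signal of antenna $m$ acts as noise.

### A. Inner and outer bounds

For $S\subseteq[1:M]$ with $|S|\le K$, put
$$L(S)=(T-|S|)\,w(B_S)+\sum_{m\in S}w\big(B^{(m)}_S\big),$$
$$U(S)=(T-|S|)\,w(B_S)+\sum_{m\in S}w\big(B^{(m)}\big).$$
Let $L$ and $U$ be their maxima over such $S$.

**Theorem 1.** *If $T\ge K$, then $C(B)\ge L-c$. If $T\ge2K$, then $C(B)\le U+c$.*

The outer bound rests on the following estimate for a block of $k$ slots.

**Lemma 3.** *Let $|S|=k\ge1$. Let $A\in\mathbb C^{M\times k}$ be independent of $G$, with finite second moment, and suppose that $\delta=-\mathbb E\log|\det A^S|^2$ is finite. Then*
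$$I(A;GA\,|\,G_{S^c})\le\sum_{m\in S}w(B^{(m)})+K\delta+c\,\mathbb E\ell(A).$$

*Proof.* See Appendix B. ∎

*Proof of Theorem 1.*

**Inner bound.** Fix $S$ with $k=|S|\ge1$. The antennas in $S$ send i.i.d. $\mathcal{CN}(0,1)$ symbols and the others are silent. Write the first $k$ slots as $Y_0=G_SX_0+Z_0$ and the later slots as $y_t=G_Sx_t+z_t$. Since the inputs are independent,
$$I(X;Y)\ge I(X_0;Y_0)+\sum_{t>k}I(x_t;y_t,Y_0,X_0). \tag{3}$$

Let $V=X_0^{-1}$, with columns $v_m$, $m\in S$. The law of $V$ does not depend on $B$. Every minor of $X_0$ has an integrable logarithm, so $h(V)$ and $\mathbb E\ell(V)$ are finite constants.

We have $Y_0v_m=g_m+Z_0v_m$, so $Y_0$ confines $v_m$ to an ellipsoid. Apply Lemma 2 with $\mu=0$ and $\Sigma^{-1}=I+Y_0^HD_m^{-1}Y_0$. The quadratic form is
$$\|v_m\|^2+\|D_m^{-1/2}(g_m+Z_0v_m)\|^2 ,$$
and it contributes at most $c$, because $D_m\succeq I$. Lemma 1, applied conditionally on $X_0$, gives
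$$\mathbb E\log\det\Sigma^{-1}\ge\mathbb E\,\psi_{B_S^{(m)}}(X_0)-c\ge w(B_S^{(m)})-c .$$
Hence
$$I(X_0;Y_0)\ge h(V)-\sum_{m\in S}h(v_m|Y_0)\ge\sum_{m\in S}w(B_S^{(m)})-c. \tag{4}$$

For $t>k$, put $\hat G=Y_0V=G_S+Z_0V$. Then $y_t=\hat Gx_t+n_t$, where $n_t=z_t-Z_0Vx_t$. Apply Lemma 2 to $x_t$ with $\Sigma^{-1}=I+\hat G^H\hat G$ and $\mu=\Sigma\hat G^Hy_t$. Since $x_t-\mu=\Sigma(x_t-\hat G^Hn_t)$, the quadratic form is at most $\|x_t\|^2+\|n_t\|^2$. By Lemma 1,
$$I(x_t;y_t,Y_0,X_0)\ge w(B_S)-c.$$
Together with (3) and (4), this gives $C(B)\ge L(S)-c$.

**Outer bound.** Since $B\ge0$, for $|S|\le K$ the value $w(B_S)$ is attained by a matching that uses every column of $S$. Therefore
$$\psi_B(X)=\max_{|S|=|J|\le K}\big\{w(B_S)+\log|\det X^S_J|^2\big\}\ge0 .$$
Let $\Theta=(S,J)$ be a maximizer, with ties broken in a fixed order. It is a function of $X$ with at most $2^{M+T}$ values, so $I(X;Y)\le I(X;Y|\Theta)+c$.

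Condition on a value of $\Theta$ from now on. Put $k=|S|$ and $\delta=-\mathbb E\log|\det X_J^S|^2$. Then
$$\mathbb E\psi_B(X)=w(B_S)-\delta,\qquad -k\,\mathbb E\ell(X)\le\delta\le w(B_S). \tag{5}$$

For the slots in $J$, remove the noise and reveal $G_{S^c}$. Lemma 3 gives
$$I(X;Y_J)\le\sum_{m\in S}w(B^{(m)})+K\delta+c\,\mathbb E\ell(X). \tag{6}$$
This is trivial when $k=0$.

For a column $y_t$ with $t\notin J$, apply Lemma 2 with $\mu=0$ and $\Sigma=I+Y_JY_J^H$. Here
$$\log(1+y_t^H\Sigma^{-1}y_t)=\log\det\big(I+Y_{J\cup\{t\}}Y_{J\cup\{t\}}^H\big)-\log\det\Sigma .$$
The maximizer $\Theta$ uses only columns in $J$, so
$$\psi_B(X_J)=\psi_B(X_{J\cup\{t\}})=\psi_B(X).$$
By Lemma 1, both log-determinants have mean within $c$ of $\mathbb E\psi_B(X)$. Thus $h(y_t|Y_J)\le w(B_S)-\delta+c$. Also $h(Y_{J^c}|Y_J,X)\ge h(Z_{J^c})$, so
$$I(X;Y_{J^c}|Y_J)\le(T-k)\big(w(B_S)-\delta\big)+c. \tag{7}$$

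Adding (6) and (7) gives
$$I(X;Y)\le U(S)-(T-k-K)\,\delta+c\,\mathbb E\ell(X).$$
Since $T\ge2K$, the factor $T-k-K$ is nonnegative. By (5), the right side is at most $U+c\,\mathbb E\ell(X)$. Averaging over $\Theta$ and using the power constraint completes the proof. ∎

### B. When the bounds meet

Let $w^\star=w(B)$. Define the *cost* of antenna $m$ as
$$\kappa_m=w(B)-w(B^{(m)})\in[0,w^\star],$$
and put $\kappa(S)=\sum_{m\in S}\kappa_m$. With minima over all $S\subseteq[1:M]$, let
$$\kappa^\star=\min\{\kappa(S):w(B_S)=w^\star\},\qquad \gamma=\min\{w^\star-w(B_S):w(B_S)<w^\star\}.$$
The threshold is
$$T_0=K+\max\Big\{K,\ \frac{\max_m\kappa_m}{\gamma}\Big\}.$$
It does not change when $B$ is scaled.

**Theorem 2.** *If $T\ge T_0$, then*
$$\big|C(B)-(Tw^\star-\kappa^\star)\big|\le c\qquad\text{and}\qquad \mathsf d(B)=w^\star-\frac{\kappa^\star}{T}. \tag{8}$$
*For every $T\ge2K$,*
$$0\le\mathsf d(B)-\frac LT\le\frac{K\kappa^\star}{T(T-K)}\le\frac{2K^2}{T^2}\,w^\star. \tag{9}$$

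*Proof.* Fix $S$ with $k=|S|\le K$ and put $g=w^\star-w(B_S)$. By definition,
$$U(S)=Tw^\star-(T-k)g-\kappa(S). \tag{10}$$

Append to $B_S$ the $N$ columns of $\operatorname{diag}(\beta_{1m},\dots,\beta_{Nm})$. Each row not matched into $S$ can then take its own new column. So the enlarged matrix has MWBM value $w(B_S^{(m)})+\sum_r\beta_{rm}$. The same holds with $B$ in place of $B_S$. Submodularity now gives $w(B^{(m)})-w(B_S^{(m)})\le g$, and hence
$$0\le U(S)-L(S)\le kg. \tag{11}$$

Costs are nonnegative, so $\kappa^\star$ is attained by a set of at most $K$ columns. For that set, (10) and (11) give $U\ge L\ge Tw^\star-\kappa^\star$. If $S$ attains $U$, then (10) forces $(T-K)g\le\kappa^\star$. By (11),
$$U-L\le \frac{K\kappa^\star}{T-K}.$$
Both $L$ and $U$ scale linearly with $B$, so Theorem 1 yields (9).

Now let $T\ge T_0$ and take any $S$ with $|S|\le K$. Let $\bar S\supseteq S$ be minimal with $w(B_{\bar S})=w^\star$. Removing any column of $\bar S\setminus S$ from $\bar S$ lowers the value by at least $\gamma$. By submodularity, $g\ge\gamma|\bar S\setminus S|$. Therefore
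$$\kappa^\star\le\kappa(\bar S)\le\kappa(S)+\frac g\gamma\max_m\kappa_m\le\kappa(S)+(T-K)g .$$
By (10), $U(S)\le Tw^\star-\kappa^\star$. So $L=U=Tw^\star-\kappa^\star$, and (8) follows. ∎

**Remark 1.** Formula (8) takes $M+2$ assignment problems. One gives $w^\star$, and $M$ give the costs. The last finds, among the maximum weight matchings, one of least total cost.

**Remark 2.** Three special cases show how the costs behave.

- If all entries equal $b$, then $\kappa_m=Kb$ and $T_0=2K$. We recover the value $K(1-K/T)b$ of [3].
- If $B$ is binary, then $\gamma\ge1$ and $\kappa_m\le K$, so $T_0=2K$ for every topology. Here $\kappa_m$ is the drop in the maximum matching size when the receive antennas that hear antenna $m$ are deleted.
- If $B$ is square and each row has its strict maximum on the diagonal, then $\kappa_m=\sum_r\beta_{rm}$. For $T\ge T_0$,
$$\mathsf d(B)=\operatorname{tr}B-\frac1T\sum_{r,m}\beta_{rm}.$$

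**Remark 3.** The inner bound uses independent inputs. Theorems 1 and 2 therefore also hold for the sum capacity of an uplink with $M$ single-antenna users and $N$ cooperating receive antennas.

## IV. Short Coherence Blocks

### A. A common cross exponent

**Theorem 3.** *Let $T\ge1$, $k=\min\{K,\lfloor T/2\rfloor\}$, $b=\min_{r,m}\beta_{rm}$ and $a_r=\max_m\beta_{rm}$. Then*
$$T\,\mathsf d(B)\le k(T-k)\,b+(T-1)\sum_{r=1}^N(a_r-b). \tag{12}$$
*Equality holds if $M=N$ and all off-diagonal entries of $B$ equal $b$.*

*Proof.* See Appendix C. ∎

For direct exponent $a$ and cross exponent $b\le a$, the symmetric $M\times M$ channel thus has
$$\mathsf d=M\Big(1-\frac1T\Big)(a-b)+k\Big(1-\frac kT\Big)b .$$
For $M=2$ this agrees with [10] at every $T$. The input used in the proof is a rank-$k$ matrix plus a weak full-rank perturbation. It generalizes the input used in [10] for $M=T=2$.

### B. Two slots and induced matchings

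View a binary $B$ as a bipartite graph, and write $r\sim m$ if $\beta_{rm}=1$. A matching in this graph is *induced* if no edge joins two of its distinct pairs. Let $\nu(B)$ be the largest size of an induced matching.

**Theorem 4.** *If $B$ is binary and $T=2$, then $\mathsf d(B)=\nu(B)/2$.*

*Proof.* See Appendix D. ∎

Computing $\nu$ is NP-hard for bipartite graphs [14]. For binary exponents, the gDoF are therefore NP-hard to compute at $T=2$, while Theorem 2 computes them in polynomial time for $T\ge2K$.

## V. Small Arrays Below the Threshold

### A. Two transmit antennas

**Proposition 1.** *If $M=2$, $N\ge2$ and $T\ge3$, then for every $B$,*
$$T\mathsf d=\max\Big\{(T-1)\max_{r,m}\beta_{rm},\ \ (T-2)w^\star+\max_r[\beta_{r1}-\beta_{r2}]^++\max_r[\beta_{r2}-\beta_{r1}]^+\Big\},$$
*where $[x]^+=\max\{x,0\}$.*

*Proof.* The right side is $L$, so it is achievable. For the converse, repeat the outer bound of Theorem 1 for $sB$, changing only (6).

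If $|S|=1$, then $Y_J$ is a single slot. Bound (16) of Appendix C with $T=1$ shows that $I(X;Y_J)$ contributes nothing to the gDoF. So (7) gives $L(S)$.

If $|S|=2$, then $U(S)=L(S)$. In Step 3 of Appendix B, bound $h(\hat A)$ using the density proportional to
$$|\det\hat A|^{-2(1-\varepsilon)}\,(1+\|\hat A\|^2)^{-5},$$
which is integrable for $0<\varepsilon<1$. This gives $h(\hat A)\le-(1-\varepsilon)\delta+c_\varepsilon\mathbb E\ell(A)$. The term $K\delta$ in (6) then becomes $(1+\varepsilon)\delta$. By (5), (7) and $T\ge3$,
$$I(X;Y)\le sL(S)+\varepsilon sw^\star+c_\varepsilon\mathbb E\ell(X).$$
Average over $\Theta$, divide by $s$, and let $s\to\infty$ and then $\varepsilon\to0$. ∎

### B. A gain from repetition

With more antennas the inner bound need not be tight below the threshold, however large $T$ is. Let $T\ge8$, $a=T-2$, and
$$B=\begin{pmatrix}2a&0&a&a\\0&a&0&0\\1&0&1&0\\0&1&0&1\end{pmatrix}.$$
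Direct evaluation gives $L(S)=3a(T-1)$ for each of the four sets $S\supseteq\{1,2\}$. Every other set has $L(S)\le T(2a+2)\le3a(T-1)$. Hence $L=3a(T-1)$.

Now let antennas 3 and 4 send the same signal. They act as one antenna with exponents $(a,0,1,1)^{\mathsf T}$. Theorem 1, applied to the resulting three-antenna channel, gives
$$T\mathsf d\ge(T-3)(3a+1)+(a+1)+(2a+1)+2a=L+1 .$$
So no threshold depending only on $M$ and $N$ can make (8), or the inner bound $L$, exact for all $B$.

## VI. Conclusions

For sufficiently long blocks, the noncoherent capacity is $T$ times the assignment value minus one cost per active antenna, up to a constant. The cost of an antenna is the drop in the assignment value when its signal is treated as noise. The symmetric square channel was solved for every block length, and the general short-block problem was shown to be NP-hard. The exact gDoF for general $B$ and $T<T_0$ remain open; for $T\ge2K$ they lie in the interval (9).

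## Appendix A: Proof of Lemma 1

For any matrices $P$ and $W$ of equal size,
$$I+(P+W)(P+W)^H\preceq2(1+\|W\|^2)(I+PP^H), \tag{13}$$
and the same holds with $P$ and $P+W$ exchanged. So it suffices to treat $W=0$.

As in [1], the Cauchy–Binet and Leibniz formulas give
$$\det(I+Gxx^HG^H)=\sum_{|R|=|J|}\big|\det(Gx)^R_J\big|^2,$$
$$\det(Gx)^R_J=\sum_\pi\pm\,e^{\beta(\pi)/2}\det x^{S(\pi)}_J\prod_{(r,m)\in\pi}\xi_{rm}.$$
The second sum runs over matchings with row set $R$, and the $\xi_{rm}$ are i.i.d. $\mathcal{CN}(0,1)$. Distinct matchings give orthonormal monomials. Hence the mean of the determinant is at most $c\,e^{\psi_B(x)}$, and Jensen's inequality gives the upper bound.

For $\xi\sim\mathcal{CN}(0,1)$, averaging over the phase gives
$$\mathbb E\log|\alpha\xi+\alpha'|^2=\mathbb E\log\max\{|\alpha\xi|^2,|\alpha'|^2\}\ge\log\max\{|\alpha|^2,|\alpha'|^2\}-1 .$$
Apply this to one variable at a time. For any polynomial $p$ that is affine in each $\xi_{rm}$, and any coefficient $\alpha$ of $p$, we obtain
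$$\mathbb E\log|p|^2\ge\log|\alpha|^2-MN .$$
Taking the minor and the monomial that attain $\psi_B(x)$ gives the lower bound. Taking $p=\det G$ and the diagonal monomial gives the last claim. ∎

## Appendix B: Proof of Lemma 3

**Step 1: output entropy.** We show that
$$h(GA\,|\,G_{S^c})\le\sum_{m\in S}\Big(w(B^{(m)})+\sum_r\beta_{rm}\Big)+c\,\mathbb E\ell(A). \tag{14}$$

Let $G'$ agree with $G$ outside $S$, and let $G'_S$ be an independent copy of $G_S$. Put $\Sigma=I+GG^H$ and $\Sigma'=I+G'G'^H$. With $f$ as in (2), define
$$q(y_1,\dots,y_k)=\mathbb E_{G'_S}\prod_{t=1}^kf_{\Sigma'}(y_t).$$
This density depends on $G$ only through $G_{S^c}$. So the left side of (14) is at most $-\mathbb E\log q(GA)$.

Fix $(G,A)$. Let $\mathcal C=\{u:u^H\Sigma^{-1}u\le1/(4k)\}$, and let $\mathcal E$ be the event that $g'_m-g_m\in\mathcal C$ for all $m\in S$.

On $\mathcal E$ we have $\|\Sigma^{-1/2}(G'-G)\|\le1/2$. Since $\Sigma^{-1/2}[I,\,G]$ has orthonormal rows, it follows that $\Sigma/4\preceq\Sigma'\preceq9\Sigma/4$. Each column $y$ of $GA$ satisfies $y^H\Sigma^{-1}y\le\|A\|^2$. Therefore
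$$-\log q(GA)\le k\log\det\Sigma-\log\mathbb P(\mathcal E)+c\,\ell(A). \tag{15}$$

The set $\mathcal C$ is symmetric. Averaging the Gaussian density at $g_m+u$ and $g_m-u$ gives the standard shift inequality
$$\mathbb P(g'_m\in g_m+\mathcal C)\ge e^{-g_m^HD_m^{-1}g_m}\,\mathbb P(g'_m\in\mathcal C).$$
In a suitable orthonormal basis, $\Sigma^{-1/2}g'_m$ has independent coordinates. Their variances $\lambda_i$ are the eigenvalues of $\Sigma^{-1}D_m$. With $\eta=1/(4kN)$,
$$\mathbb P(g'_m\in\mathcal C)\ge\prod_{i=1}^N\big(1-e^{-\eta/\lambda_i}\big)\ge\prod_{i=1}^N\frac{\eta}{1+\lambda_i}=\frac{\eta^N\det\Sigma}{\det(\Sigma+D_m)} .$$
The columns $g'_m$ are independent, so (15) becomes
$$-\log q(GA)\le\sum_{m\in S}\Big(\log\det(\Sigma+D_m)+g_m^HD_m^{-1}g_m\Big)+c\,\ell(A).$$
Finally, $\mathbb E\,g_m^HD_m^{-1}g_m=N$ and $\Sigma+D_m\preceq2(D_m+GG^H)$. Lemma 1, applied to $D_m^{-1/2}G$, now gives (14).

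**Step 2: the bound with $N\delta$.** Given $A$ and $G_{S^c}$, the output is a translate of $G_SA^S$. Hence
$$h(GA\,|\,A,G_{S^c})=\sum_{m\in S}\sum_r\beta_{rm}+Nk\log(\pi e)-N\delta .$$
Subtracting this from (14) proves the lemma with $N$ in place of $K$.

**Step 3: the bound with $M\delta$.** Let $Q$ be uniform on the ball $\|Q\|\le1/2$ in $\mathbb C^{M\times k}$, independent of everything else. Put $\hat A=A+QA^S$. Then
$$I(A;GA\,|\,G_{S^c})\le I(A;\hat A)+I(A;GA\,|\,G_{S^c},\hat A).$$
We have $h(\hat A|A)=h(Q)-M\delta$, and $h(\hat A)\le c\,\mathbb E\ell(A)$ by Lemma 2. So the first term is at most $M\delta+c\,\mathbb E\ell(A)$.

For the second term, note that $\hat A^S=(I+Q^S)A^S$ is invertible. Given $(G_{S^c},\hat A)$, observing $GA$ is equivalent to observing
$$\big(GA-G_{S^c}\hat A^{S^c}\big)(\hat A^S)^{-1}=G\tilde A,$$
where
$$\tilde A^S=(I+Q^S)^{-1},\qquad\tilde A^{S^c}=-Q^{S^c}(I+Q^S)^{-1}.$$
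Given $\hat A$, the matrices $A$ and $\tilde A$ determine each other and are independent of $G$. Moreover, $\|\tilde A\|\le c$ and $|\det\tilde A^S|\ge(2/3)^k$. Step 2, applied to $\tilde A$ conditionally on $\hat A$, bounds the second term by $\sum_{m\in S}w(B^{(m)})+c$.

This proves the lemma with $M$ in place of $K$. Since $K$ equals $M$ or $N$, the lemma follows. ∎

## Appendix C: Proof of Theorem 3

In this appendix and the next, the exponent matrix is $sB$. The vectors $x_m,y_r\in\mathbb C^T$ are the conjugate transposes of the *rows* of $X$ and $Y$. Given $X$, the $y_r$ are independent Gaussian vectors with covariances
$$\Gamma_r=I+\sum_me^{s\beta_{rm}}x_mx_m^H .$$

**Outer bound.** Let $\Gamma_0=I+e^{sb}X^HX$, so that $\Gamma_0\preceq\Gamma_r\preceq e^{s(a_r-b)}\Gamma_0$. Put $\tau_r=\lceil\log\lambda_{\max}(\Gamma_0^{-1}\Gamma_r)\rceil$. Then
$$0\le\tau_r\le s(a_r-b)+1,\qquad\log\det\Gamma_r\ge\log\det\Gamma_0+\tau_r-1 .$$
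Revealing $\tau=(\tau_1,\dots,\tau_N)$ costs $O(\log s)$.

Form $\tilde Y$ by multiplying row $r$ of $Y$ by $e^{-\tau_r/2}$. Then
$$h(Y|\tau)\le h(\tilde Y)+T\sum_r\mathbb E\tau_r.$$
Also $\tilde Y=W\Gamma_0^{1/2}$ for a matrix $W$ with $\mathbb E[\|W\|^2\mid X]\le NT$.

Let $n=\min\{N,T\}$, and let $\lambda_1\ge\dots\ge\lambda_n$ be the squared singular values of $\tilde Y$. In these variables, Lebesgue measure has density proportional to
$$\prod_i\lambda_i^{|N-T|}\prod_{i<j}(\lambda_i-\lambda_j)^2\le\prod_i\lambda_i^{N+T-2i}.$$
So for $\varepsilon>0$, the function $\prod_i(1+\lambda_i)^{-(N+T-2i+1+\varepsilon)}$ is integrable. Using it as an auxiliary density gives
$$h(\tilde Y)\le\sum_{i=1}^n(N+T-2i+1+\varepsilon)\,\mathbb E\log(1+\lambda_i)+c_\varepsilon .$$

Let $\eta_1\ge\dots\ge\eta_T$ be the logarithms of the eigenvalues of $\Gamma_0$. They lie in $[0,\,sb+\ell(X)]$ and vanish for $i>M$. Also $\log(1+\lambda_i)\le\eta_i+\ell(W)$. Subtracting $h(Y|X)$ yields
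$$I(X;Y)\le\sum_{i=1}^{\min\{n,M\}}(T-2i+1+\varepsilon)\,\mathbb E\eta_i+(T-1)\sum_r\mathbb E\tau_r+c_\varepsilon+O(\log s).$$
The positive numbers $T-2i+1$ in this range add up to $k(T-k)$. Thus
$$I(X;Y)\le s\Big(k(T-k)b+(T-1)\sum_r(a_r-b)+\varepsilon nb\Big)+c_\varepsilon\mathbb E\ell(X)+O(\log s), \tag{16}$$
which proves (12).

**Inner bound.** Let $M=N$, with all off-diagonal entries equal to $b$, so that $\beta_{rr}=a_r$. The claim is trivial for $T=1$, so let $k\ge1$. Use
$$X=(k+1)^{-1/2}\,\big[\,A,\ \ AQ+e^{-sb/2}W\,\big].$$
Here $A\in\mathbb C^{M\times k}$, $Q\in\mathbb C^{k\times(T-k)}$ and $W\in\mathbb C^{M\times(T-k)}$ are independent, with i.i.d. $\mathcal{CN}(0,1)$ entries. Split $Y=[Y_0,Y_1]$ accordingly. By the last claim of Lemma 1,
$$h(Y_0|G)\ge ks\sum_ra_r-c,$$
and
$$h(Y_1|Y_0,G,A)\ge(T-k)\,\mathbb E\log\det\big(G(AA^H+e^{-sb}I)G^H\big)-c\ge(T-k)\,s\Big(\sum_ra_r-(M-k)b\Big)-c .$$

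The matrix $e^{sb/2}X$ is a rank-$k$ matrix plus a term of bounded power. So (13) gives $\mathbb E\log\det\Gamma_0\le ksb+c$. Further, $\Gamma_r=\Gamma_0+(e^{sa_r}-e^{sb})x_rx_r^H$ and $e^{sb}x_r^H\Gamma_0^{-1}x_r\le1$. Hence
$$h(Y|X)\le Mksb+s\sum_r(a_r-b)+c .$$
Since $h(Y)\ge h(Y_0|G)+h(Y_1|Y_0,G,A)$, the three estimates show that $I(X;Y)$ is at least $s$ times the right side of (12), minus $c$. ∎

## Appendix D: Proof of Theorem 4

**Inner bound.** Keep only the antennas of an induced matching of size $\nu$, and send i.i.d. $\mathcal{CN}(0,1)$ symbols. Lemma 1 gives $h(Y)\ge h(Y|G)\ge2\nu s-c$. Each retained receive antenna has a single strong link, so $h(Y|X)\le\nu s+c$. Hence $I(X;Y)\ge\nu s-c$.

**Outer bound.** For $u,v\in\mathbb C^2$, write $u\wedge v=\det[u,v]$. On unit vectors, $|u\wedge v|$ is the chordal distance between lines, and it obeys the triangle inequality.

*Step 1: levels.* For each receive antenna $r$, let $m(r)$ be a neighbor with largest $\|x_m\|$. Put $u_r=x_{m(r)}/\|x_{m(r)}\|$ and
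$$p_r=\log\big(1+e^s\|x_{m(r)}\|^2\big),\qquad q_r=\log\Big(1+e^s\max_{m\sim r}|x_m\wedge u_r|^2\Big).$$
If $r$ has no neighbor with nonzero input, put $p_r=q_r=0$ and let $u_r$ be any unit vector. Then $0\le q_r\le p_r\le s+\ell(X)$. By the Cauchy–Binet formula,
$$\log\det\Gamma_r\ge p_r+q_r-\log2. \tag{17}$$

Relabel the receive antennas so that $p_1\ge\dots\ge p_N$. For $i<r$, let $\theta_{ir}=-\log|u_i\wedge u_r|^2\in[0,\infty]$. Define
$$t_r=\min\Big\{p_r,\ \min_{i<r}\max\{q_r,\ p_r-\theta_{ir},\ p_r-p_i+q_i\}\Big\}\in[q_r,p_r].$$
Reveal the ordering, all $\lceil p_r\rceil$ and $\lceil t_r\rceil$, and which term attains each minimum. This side information $\Theta$ has entropy $O(\log s)$.

*Step 2: entropy.* We claim that
$$h(y_r|y_1,\dots,y_{r-1},\Theta)\le\mathbb E(p_r+t_r)+c. \tag{18}$$
Consider the variables
$$\alpha_r=e^{-p_r}\|y_r\|^2,\qquad \alpha_r^{-1},\qquad\zeta_r=e^{-q_r}|y_r\wedge u_r|^2 .$$
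Each such variable $\xi$ satisfies $\mathbb E[\log(1+\xi)\mid X]\le c\,\ell(X)$. For $\alpha_r$ and $\zeta_r$, this follows from their conditional means. For $\alpha_r^{-1}$, it holds because $|u_r^Hy_r|^2$ is conditionally exponential with mean at least $e^{p_r}$.

If $t_r=p_r$, apply Lemma 2 with $\Sigma=e^{\lceil p_r\rceil}I$. Otherwise let $i$ attain the minimum, and put $\hat y_i=y_i/\|y_i\|$. Take $\Sigma$ with eigenvalue $e^{\lceil p_r\rceil}$ along $\hat y_i$ and $e^{\lceil t_r\rceil}$ orthogonally to it. The triangle inequality gives
$$|y_r\wedge\hat y_i|\le|y_r\wedge u_r|+\|y_r\|\big(|u_r\wedge u_i|+|u_i\wedge\hat y_i|\big).$$
By the definition of $t_r$,
$$y_r^H\Sigma^{-1}y_r\le\alpha_r+3\big(\zeta_r+\alpha_r+\alpha_r\zeta_i\alpha_i^{-1}\big).$$
Lemma 2 now gives (18). Combining (17) and (18),
$$I(X;Y)\le\mathbb E\sum_r(t_r-q_r)+O(\log s). \tag{19}$$

*Step 3: counting.* Fix $X$. Suppose that $i<r$ and that a point $z$ lies in both open intervals $(q_i,t_i)$ and $(q_r,t_r)$. Then $q_r<z$ and $p_r-p_i+q_i\le q_i<z$. Since $t_r>z$, we must have
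$$p_r-\theta_{ir}>z>\max\{q_i,q_r\}.$$
If $i\sim m(r)$, then $q_i\ge p_r-\theta_{ir}$, a contradiction. If $r\sim m(i)$, then $q_r\ge p_i-\theta_{ir}\ge p_r-\theta_{ir}$, again a contradiction.

So the pairs $(r,m(r))$ whose intervals contain $z$ form an induced matching. Each point of $[0,\,s+\ell(X)]$ therefore lies in at most $\nu$ intervals, and
$$\sum_r(t_r-q_r)\le\nu\,(s+\ell(X)).$$
By (19), $C(sB)\le\nu s+O(\log s)$. ∎
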